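\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cEnd}{\mathop{\mathcal{E}\mathit{nd}}\nolimits}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
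\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Noncommutative resolutions of cones]{Noncommutative crepant resolutions of cones over Grassmannians and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a divisor $e$ of $n$, we prove that the cone over $(\Gr(k,n),\cO(e))$ has a nonnegatively graded noncommutative crepant resolution if and only if $k$ is coprime to $n/e$. We also construct such a resolution for every Gorenstein cone over a flag variety of type $A$ whose stringy $E$-function is a polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Noncommutative crepant resolutions were defined by Van den Bergh~\cite{VdB} as algebraic counterparts of crepant resolutions of singularities. Given a normal Gorenstein domain $R$, a \emph{noncommutative crepant resolution} (NCCR) of $R$ is an algebra $\Lambda=\End_R(M)$, with $M$ a nonzero finitely generated reflexive module, which has finite global dimension and is a maximal Cohen--Macaulay $R$-module. When $R$ is graded, we call the NCCR \emph{nonnegatively graded} if $M$ is graded and $\Lambda_j=0$ for $j<0$.

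Even for the most classical rings of invariants it is hard to decide whether an NCCR exists. Take the homogeneous coordinate ring of $\Gr(k,n)$ in the Pl\"ucker embedding. For $k=2$ and odd $n$, crepant noncommutative resolutions were found in~\cite{Kuz} and~\cite{SVdB}. Doyle~\cite{Doyle}, building on the Lefschetz collections of Fonarev~\cite{Fon}, constructed an NCCR whenever $k$ and $n$ are coprime. De Deyn~\cite{DD} observed that these are exactly the cases in which the stringy $E$-function of the cone is a polynomial, and asked whether an NCCR forces this function to be a polynomial. Apart from the quadric $\Gr(2,4)$, we know of no earlier result excluding a resolution in the remaining cases.

We prove that for nonnegatively graded resolutions the coprimality is necessary. This class contains every NCCR built from modules of covariants (Remark~\ref{rem:cov}). We also extend the existence theorem to the other Gorenstein polarizations and to all flag varieties of type $A$. We work over $\CC$. For an ample line bundle $L$ on a flag variety $X$, the ring
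\[
R(X,L)=\bigoplus_{j\geq 0}H^0(X,L^j)
\]
is Gorenstein precisely when $\omega_X\simeq L^{-m}$ for some integer $m\geq 1$. Our results are collected in the following statement.

\begin{theorem*}
Let $X=\Fl(k_1,\ldots,k_r;n)$, and let $L$ be an ample line bundle with $\omega_X\simeq L^{-m}$.
\begin{enumerate}[\rm(1)]
\item If $\gcd(k_1,m)=1$, then $R(X,L)$ has a nonnegatively graded NCCR.
\item If $X$ is a Grassmannian and $\gcd(k_1,m)>1$, or if $X$ is arbitrary and $\gcd(k_1,m)$ is even, then $R(X,L)$ has no nonnegatively graded NCCR.
\end{enumerate}
In particular, for $e\mid n$ the ring $R(\Gr(k,n),\cO(e))$ has a nonnegatively graded NCCR if and only if $\gcd(k,n/e)=1$.
\end{theorem*}

The condition $\gcd(k_1,m)=1$ holds if and only if the stringy $E$-function of the cone is a polynomial. We answer De Deyn's question affirmatively for nonnegatively graded NCCRs of all Gorenstein cones over minuscule varieties. The obstruction comes from the eigenvalues of a regular element of finite order on the fibers of $L$ at its fixed points.

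Section~\ref{sec:prel} translates the problem into a condition on vector bundles and recalls the form of the Borel--Bott--Weil theorem that we use. In Section~\ref{sec:grb} we construct, on a Grassmann bundle, a bundle whose endomorphisms are acyclic for $m-1$ consecutive twists. Section~\ref{sec:fl} contains the proofs of part~(1) and of the even case of part~(2). Minuscule varieties, and Grassmannians among them, are treated in Section~\ref{sec:min}.

\section{Preliminaries}
\label{sec:prel}

Let $X$ be a rational homogeneous variety of dimension $d\geq 1$, and let $L$ be an ample line bundle with $\omega_X\simeq L^{-m}$. Put $R=R(X,L)$. This is a normal Gorenstein domain of dimension $d+1$ with canonical module $R(-m)$. We write $F(j)=F\otimes L^j$ and $\Gamma_*(F)=\bigoplus_j H^0(X,F(j))$. The functor $\Gamma_*$ identifies reflexive sheaves on $X$ with finitely generated graded reflexive $R$-modules. For a vector bundle $F$, the module $\Gamma_*(F)$ is maximal Cohen--Macaulay if and only if $H^i(X,F(j))=0$ for $0<i<d$ and all $j$.

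Angle brackets denote the thick subcategory of $D^b(X)$ generated by a set of objects. The following criterion is close to results of Kuznetsov~\cite{Kuz} and of Minamoto and Mori~\cite{MM}. We include a proof of the form that we need.

\begin{lemma}
\label{lm:crit}
Let $E$ be a nonzero reflexive sheaf on $X$ and $M=\Gamma_*(E)$. Then $\Lambda=\End_R(M)$ is a nonnegatively graded NCCR if and only if $E$ is a vector bundle and
\begin{enumerate}[\rm(a)]
\item $H^i(X,\cEnd E(j))=0$ for $i>0$ and $j\geq 0$;
\item $H^\bullet(X,\cEnd E(-j))=0$ for $0<j<m$;
\item $D^b(X)=\langle E,E(1),\ldots,E(m-1)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda=\Gamma_*(\cEnd E)$. Assume that $E$ is a vector bundle satisfying (a)--(c). By (a) and Serre duality, $\cEnd E(j)$ has cohomology only in degree $d$ for $j\leq -m$. Hence $\Lambda$ is maximal Cohen--Macaulay and $\Lambda_{<0}=0$.

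Put $T=E\oplus\cdots\oplus E(m-1)$, and let $p\colon Y\to X$ be the total space of $\omega_X$. Since $p$ is affine, $p^*T$ is a generator by (c), and
\[
\Ext^i_Y(p^*T,p^*T)=\bigoplus_{l\geq 0}H^i(X,\cEnd T(ml))=0\qquad\text{for } i>0
\]
by (a) and (b). Thus $p^*T$ is a tilting bundle on a smooth variety which is projective over an affine variety. The endomorphism algebra $\Gamma$ of such a bundle has finite global dimension~\cite{HVdB}. Here $\Gamma_l=(\Lambda_{ml+j-i})_{0\leq i,j<m}$, so grouping homogeneous components in blocks of $m$ gives an equivalence between graded $\Lambda$-modules and graded $\Gamma$-modules. Therefore $\Lambda$ has finite graded global dimension, and hence finite global dimension.

Conversely, let $\Lambda$ be a nonnegatively graded NCCR. The sheaf $\cEnd E$ is Cohen--Macaulay, hence locally free. A reflexive module over a regular local ring with free endomorphism module is free~\cite[Theorem~4.4]{AG}, so $E$ is a vector bundle. The twists $\cEnd E(j)$ have no intermediate cohomology, no $H^0$ for $j<0$, and, by Serre duality, no $H^d$ for $j>-m$. This gives (a) and (b).

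For a finitely generated graded right $\Lambda$-module $N$, let $\Phi(N)$ be the sheaf associated with $N\otimes_\Lambda M$. The functor $\Phi$ is exact, because it is sheafification followed by the Morita equivalence between $\cEnd E$ and $\cO_X$. It kills finite-dimensional modules, takes $\Lambda(j)$ to $E(j)$, and
\begin{equation}
\label{eq:phi}
\Phi\Bigl(\,\bigoplus_{j\geq 0}\Hom(E,F(j))\Bigr)\simeq F
\end{equation}
for every coherent $F$. As $\Lambda$ has finite global dimension, the bundles $E(j)$, $j\in\ZZ$, generate $D^b(X)$.

Let $P_\bullet$ be the minimal graded projective resolution of $\Lambda_0=\Lambda/\Lambda_{>0}$. It is finite, $P_0=\Lambda$, and the other terms are generated in positive degrees. The trace pairing gives $\Lambda\simeq\RHom_R(\Lambda,R)$, so
\[
\Hom_\Lambda(P_\bullet,\Lambda)\simeq\RHom_R(\Lambda_0,R)\simeq\Lambda_0^*(m)[-d-1].
\]
The complex on the left is minimal, so up to shift it is the minimal resolution of a module concentrated in degree $-m$. Its terms are therefore generated in degrees at least $-m$, and the $P_i$ are generated in degrees at most $m$. Applying $\Phi$, we get $E\in\langle E(-m),\ldots,E(-1)\rangle$. The same argument for $\Lambda^{\mathrm{op}}$ and $E^*$ gives, after dualizing, $E\in\langle E(1),\ldots,E(m)\rangle$. Thus any $m$ consecutive twists of $E$ generate all the others, which proves (c).
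\end{proof}

Let $P_X(q)=\sum_i b_{2i}(X)q^i$ be the Poincar\'e polynomial. The number $\chi=P_X(1)$ is the rank of $K_0(X)$.

\begin{corollary}
\label{cor:count}
Let $E$ satisfy the conditions of Lemma~\ref{lm:crit}, and let $E_1,\ldots,E_c$ be its indecomposable summands up to isomorphism. Then the classes of $E_a(j)$, for $1\leq a\leq c$ and $0\leq j<m$, form a basis of $K_0(X)$. In particular, $c=\chi/m$.
\end{corollary}

\begin{proof}
The bundle $T$ above is tilting, so the classes of its distinct indecomposable summands form a basis of $K_0(X)$. The bundles $E_a(j)$ are pairwise nonisomorphic by (b).
\end{proof}

\begin{remark}
\label{rem:cov}
Twisting the summands of $E$ by powers of $L$ changes only the grading of $\Lambda$. If the summands are slope semistable, we may move their slopes into $[0,\mu(L))$, and then $\Lambda_{<0}=0$. This applies to direct sums of irreducible homogeneous bundles, and in particular to modules of covariants.
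\end{remark}

The blowup of the vertex of the cone has exceptional divisor $X$ with discrepancy $m-1$. The stringy $E$-function of the cone is therefore
\[
(q-1)P_X(q)+\frac{q-1}{q^m-1}P_X(q)=\frac{q^mP_X(q)}{1+q+\cdots+q^{m-1}}.
\]

\begin{lemma}
\label{lm:poin}
Let $X=\Fl(k_1,\ldots,k_r;n)$, and let $\eta$ be a root of unity of order $\delta>1$, where $\delta\mid m$. Then $P_X(\eta)\neq 0$ if and only if $\delta\mid k_1$. Hence the stringy $E$-function is a polynomial if and only if $\gcd(k_1,m)=1$.
\end{lemma}

\begin{proof}
Put $k_0=0$, $k_{r+1}=n$, and $n_i=k_i-k_{i-1}$. Let $\cU_i$ be the tautological subbundle of rank $k_i$. The bundles $\det\cU_i^*$, $1\leq i\leq r$, form a basis of $\Pic X$, and
\begin{equation}
\label{eq:can}
\omega_X^{-1}\simeq\bigotimes_{i=1}^r(\det\cU_i^*)^{n_i+n_{i+1}}.
\end{equation}
So $m$ divides every $n_i+n_{i+1}$. The polynomial $P_X$ is a $q$-multinomial coefficient, and its order of vanishing at $\eta$ equals $\lfloor n/\delta\rfloor-\sum_i\lfloor n_i/\delta\rfloor$. If $\delta\mid k_1$, then $\delta$ divides all $n_i$, and the order is zero. Otherwise the fractional parts of $n_1/\delta$ and $n_2/\delta$ add up to $1$, and the order is positive.
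\end{proof}

We now fix notation for Schur functors. With a nonincreasing sequence $\lambda\in\ZZ^k$ we associate the set
\[
A=\{a_1<\cdots<a_k\},\qquad a_s=\lambda_{k+1-s}+s-1,
\]
of entries of $\lambda+(k-1,\ldots,0)$. For a bundle $\cU$ of rank $k$ we put $\cU^A=\Sigma^\lambda\cU^*$. Then $\cU^{A+t}\simeq\cU^A\otimes(\det\cU^*)^t$. We need the following cases of the relative Borel--Bott--Weil theorem (see~\cite{Wey}).

\begin{theorem}[Borel--Bott--Weil]
\label{thm:bbw}
Let $\cV$ be a bundle of rank $w$ on a variety $S$. Let $\pi\colon\Gr(k,\cV)\to S$ be the Grassmann bundle, with tautological subbundle $\cU$.
\begin{enumerate}[\rm(i)]
\item If $A$ meets the interval $[k-w,-1]$, then $R\pi_*\cU^A=0$. If $\lambda_k\geq 0$, then $R\pi_*\Sigma^\lambda\cU^*=\Sigma^\lambda\cV^*$.
\item Let $\sigma\colon\PP(\cU)\to\Gr(k,\cV)$ be the bundle of lines $\cK\subset\cU$, and let $A'\subset\ZZ$ have $k-1$ elements. Then $R\sigma_*\bigl((\cU/\cK)^{A'}\otimes\cK^{k-1-b}\bigr)$ is zero if $b\in A'$, and is a shift of $\cU^{A'\cup\{b\}}$ otherwise.
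\end{enumerate}
\end{theorem}

If $\Sigma^\nu$ is a summand of $\Sigma^\mu\otimes\Sigma^\kappa$, then $\nu-\mu$ is a weight of $\Sigma^\kappa$. Thus
\begin{equation}
\label{eq:weyl}
\mu_i+\kappa_k\leq\nu_i\leq\mu_i+\kappa_1,
\end{equation}
and the same holds with $\mu$ and $\kappa$ interchanged.

Finally, Kapranov~\cite{Kap} proved that $D^b(\Fl(k_1,\ldots,k_r;n))$ is generated by the bundles
\begin{equation}
\label{eq:kap}
\Sigma^{\lambda^1}\cU_1^*\otimes\cdots\otimes\Sigma^{\lambda^r}\cU_r^*,
\end{equation}
where the entries of $\lambda^i$ lie in $[0,k_{i+1}-k_i]$.

\section{Grassmann bundles}
\label{sec:grb}

Let $\pi\colon\Gr(k,\cV)\to S$ be as in Theorem~\ref{thm:bbw}, with $S$ smooth. Throughout this section
\[
w=me,\qquad 0<k<w,\qquad \gcd(k,m)=1.
\]
Denote by $\cP$ the collection of all sets $A=\{a_1<\cdots<a_k\}$ of nonnegative integers such that
\begin{equation}
\label{eq:P}
\Bigl\lfloor\frac{a_s}{e}\Bigr\rfloor\leq\frac{(s-1)m}{k}\qquad\text{for } s=1,\ldots,k.
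\end{equation}
Every $A\in\cP$ is contained in $[0,w-1]$. For $e=1$ these sets correspond to the upper triangular diagrams of~\cite{Fon}. We are going to prove the following.

\begin{proposition}
\label{prop:grb}
\begin{enumerate}[\rm(1)]
\item For $A,B\in\cP$ and $0<j<m$ one has
\[
R\pi_*\bigl((\cU^A)^*\otimes\cU^{B-je}\bigr)=0.
\]
\item Let $\cT$ be the thick subcategory generated by the objects $\cU^{A+je}\otimes\pi^*F$, where $A\in\cP$, $0\leq j<m$, and $F\in D^b(S)$. Then $\cU^A\in\cT$ for every $k$-element set $A\subset[0,w-1]$.
\end{enumerate}
\end{proposition}

The next lemma is a version of Fonarev's staircase complexes~\cite{Fon}.

\begin{lemma}
\label{lm:stair}
Let $A'\subset\ZZ$ have $k-1$ elements, and let $a\notin A'$. If $\cU^{A'\cup\{b\}}\in\cT$ for all $b\notin A'$ with $a<b\leq a+w$, then $\cU^{A'\cup\{a\}}\in\cT$.
\end{lemma}

\begin{proof}
On $\PP(\cU)$ the inclusion $\cK\subset\cV$ is a nowhere vanishing section of $\cV\otimes\cK^{-1}$. Its Koszul complex, with terms $\bigwedge^i\cV\otimes\cK^{-i}$ for $0\leq i\leq w$, is exact. Tensor it with $(\cU/\cK)^{A'}\otimes\cK^{k-1-a}$ and apply $R\sigma_*$. By Theorem~\ref{thm:bbw}(ii), the $i$-th term gives zero if $a+i\in A'$, and a shift of $\pi^*\bigwedge^i\cV\otimes\cU^{A'\cup\{a+i\}}$ otherwise. The category $\cT$ is stable under tensoring with pullbacks from $S$, so it contains these objects for $i>0$. Hence it contains the one for $i=0$.
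\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grb}]
(1) Let $\cU^C=\Sigma^\nu\cU^*$ be a summand of $(\cU^A)^*\otimes\cU^B$, and let $\lambda,\mu$ be the partitions corresponding to $A,B$. By~\eqref{eq:weyl} we have $-\lambda_{k+1-i}\leq\nu_i\leq\mu_i$, that is,
\begin{equation}
\label{eq:c}
k-1-a_{k+1-s}\leq c_s\leq b_s\qquad\text{for } s=1,\ldots,k.
\end{equation}
By Theorem~\ref{thm:bbw}(i) it suffices to show that $C-je$ meets $[k-w,-1]$. Suppose that it does not, and let $p$ be the number of its negative elements.

If $p>0$, then $c_p-je\leq k-w-1$, and~\eqref{eq:c} gives $a_{k+1-p}\geq(m-j)e$. By~\eqref{eq:P} we obtain $m-j\leq(k-p)m/k$, or $pm\leq jk$. The last inequality also holds for $p=0$.

If $p<k$, then $b_{p+1}\geq c_{p+1}\geq je$, and~\eqref{eq:P} gives $jk\leq pm$. This inequality also holds for $p=k$.

Thus $pm=jk$. Since $\gcd(k,m)=1$, the number $m$ divides $j$, a contradiction.

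(2) For a set $A=\{a_1<\cdots<a_k\}$ put
\[
h_s=\Bigl\lfloor\frac{a_s}{e}\Bigr\rfloor-\frac{(s-1)m}{k}.
\]
The numbers $h_1,\ldots,h_k$ have distinct fractional parts. We call the element $a_t$ for which $h_t$ is largest the \emph{peak} of $A$. Let $\cS$ consist of the sets $A$ such that $a_1\geq 0$, $a_k-a_1<w$, and the peak is less than $w$. The collection $\cS$ is finite and contains all $k$-element subsets of $[0,w-1]$. We prove that $\cU^A\in\cT$ for $A\in\cS$ by descending induction on $a_1+\cdots+a_k$.

If the peak is $a_1$, put $j=\lfloor a_1/e\rfloor$. Then $0\leq j<m$ and $A-je\in\cP$, so $\cU^A\in\cT$.

Let the peak be $a_t$ with $t\geq 2$. Replace $a_1$ by an integer $b\notin A$ with $a_1<b\leq a_1+w$, and write the new set as $\bar A=\{\bar a_1<\cdots<\bar a_k\}$. Its sum is larger than that of $A$, so by Lemma~\ref{lm:stair} it is enough to check that $\bar A\in\cS$. As $\bar A\subset[a_1+1,a_1+w]$, only the condition on the peak needs proof.

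Let $b=\bar a_u$. Set $a_{k+1}=a_1+w$, so that the formula above gives $h_{k+1}=h_1$. Then $\bar a_s=a_{s+1}$ for $s<u$, $\bar a_u\leq a_{u+1}$, and $\bar a_s=a_s$ for $s>u$. Therefore
\[
\bar h_s=h_{s+1}+\frac mk\quad(s<u),\qquad
\bar h_u\leq h_{u+1}+\frac mk,\qquad
\bar h_s=h_s\quad(s>u).
\]
If $t\leq u$, the largest of these numbers is $\bar h_{t-1}=h_t+m/k$, and the peak of $\bar A$ is $\bar a_{t-1}=a_t$. If $t>u$, then $\bar h_s<\bar h_t$ for all $s>t$, and the peak of $\bar A$ is at most $\bar a_t=a_t$. In both cases it is less than $w$.
\end{proof}

\section{Flag varieties}
\label{sec:fl}

In this section $X=\Fl(k_1,\ldots,k_r;n)$ and $\omega_X\simeq L^{-m}$.

\subsection{The coprime case}

\begin{proposition}
\label{prop:ex}
If $\gcd(k_1,m)=1$, then $R(X,L)$ has a nonnegatively graded NCCR.
\end{proposition}

\begin{proof}
Let $S=\Fl(k_2,\ldots,k_r;n)$, which is a point for $r=1$. The projection $\pi\colon X\to S$ is the Grassmann bundle $\Gr(k_1,\cU_2)$, where $\cU_{r+1}=\cO^n$. By~\eqref{eq:can} we have $k_2=me$ for an integer $e$, and $L\simeq(\det\cU_1^*)^e\otimes\pi^*L'$ for a line bundle $L'$ on $S$. We are thus in the setting of Section~\ref{sec:grb}, with $k=k_1$ and $w=k_2$. Let $T'$ be the direct sum of Kapranov's bundles on $S$, and put
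\[
E=\bigoplus_{A\in\cP}\cU_1^A\otimes\pi^*T'.
\]
We check the conditions of Lemma~\ref{lm:crit}.

Condition (b) follows from Proposition~\ref{prop:grb}(1) and the projection formula.

Each $T'\otimes (L')^j$ generates $D^b(S)$, so $\langle E,\ldots,E(m-1)\rangle=\cT$. By Proposition~\ref{prop:grb}(2), this category contains all the bundles~\eqref{eq:kap}. This gives (c).

For (a) we repeat Kapranov's argument. The bundle $E$ is a sum of bundles of the form~\eqref{eq:kap}. By~\eqref{eq:weyl}, for $j\geq 0$ the bundle $\cEnd E(j)$ is a direct sum of products
\[
\Sigma^{\nu^1}\cU_1^*\otimes\cdots\otimes\Sigma^{\nu^r}\cU_r^*,\qquad
\text{all entries of $\nu^i$ being at least } k_i-k_{i+1}.
\]
We show by induction on $r$ that such a product has no higher cohomology. If the last entry of $\nu^1$ is negative, it lies in $[k_1-k_2,-1]$, and the derived pushforward to $S$ vanishes by Theorem~\ref{thm:bbw}(i). Otherwise $R\pi_*\Sigma^{\nu^1}\cU_1^*=\Sigma^{\nu^1}\cU_2^*$, which settles the case $r=1$. For $r>1$, the entries of $\nu^1$ being nonnegative, \eqref{eq:weyl} shows that the summands of $\Sigma^{\nu^1}\cU_2^*\otimes\Sigma^{\nu^2}\cU_2^*$ again have entries at least $k_2-k_3$. The induction hypothesis applies.
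\end{proof}

For complete flags, \eqref{eq:can} allows $m=1$ and $m=2$, and $k_1=1$. We obtain the following.

\begin{corollary}
Every Gorenstein cone over a complete flag variety of type $A$ has an NCCR. In particular, the ring $\bigoplus_{j\geq 0}V_{j\rho}$, where $V_{j\rho}$ is the irreducible $\mathrm{SL}_n$-module with highest weight $j\rho$, has an NCCR with $n!/2$ distinct indecomposable summands.
\end{corollary}

\begin{example}
For $X=\Gr(2,6)$ and $L=(\det\cU^*)^2$ we have $m=3$ and $e=2$. The collection $\cP$ consists of $\{0,1\}$, $\{0,2\}$, $\{0,3\}$, $\{1,2\}$, and $\{1,3\}$. An NCCR is given by
\[
E=\cO\oplus\cU^*\oplus S^2\cU^*\oplus\det\cU^*\oplus(\cU^*\otimes\det\cU^*).
\]
\end{example}

\subsection{The even case}

\begin{proposition}
\label{prop:even}
If $k_1$ and $m$ are even, then $R(X,L)$ has no nonnegatively graded NCCR.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:poin} we have $P_X(-1)\neq 0$. In particular, $d$ is even. By the Hodge index theorem, $P_X(-1)$ is the signature of $X$. On $K_0(X)\otimes\QQ$ consider the form
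\[
\beta(F,F')=\chi\bigl(F,F'(-m/2)\bigr)=\int_X\ch(F)^\vee\ch(F')\hat A(X),
\]
where ${}^\vee$ acts on $H^{2i}$ by $(-1)^i$. The isomorphism $F\mapsto\ch(F)\hat A(X)^{1/2}$ identifies $\beta$ with the form $\int_X v^\vee v'$ on $H^\bullet(X,\QQ)$. Hence $\beta$ is symmetric and nondegenerate, and its signature is $\pm P_X(-1)\neq 0$.

Suppose that $E$ satisfies the conditions of Lemma~\ref{lm:crit}. By Corollary~\ref{cor:count}, the classes of $E_a(j)$ with $0\leq j<m/2$ span a subspace of dimension $\chi/2$. It is isotropic by condition (b). So the signature of $\beta$ is zero, a contradiction.
\end{proof}

\section{Minuscule varieties}
\label{sec:min}

Let $G$ be a simply connected simple group of type $A$, $D$, or $E$, and let $X=G/P$ correspond to a minuscule fundamental weight $\varpi$. These varieties are the Grassmannians, the even-dimensional quadrics, the spinor varieties, the Cayley plane, and the Freudenthal variety. In every case $\omega_X\simeq\cO(-h)$, where $\cO(1)$ generates $\Pic X$ and $h$ is the Coxeter number. Thus $L=\cO(h/m)$.

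\begin{proposition}
\label{prop:min}
If $R(X,L)$ has a nonnegatively graded NCCR, then $P_X(q)$ is divisible by $1+q+\cdots+q^{m-1}$. In other words, the stringy $E$-function of the cone is a polynomial.
\end{proposition}

\begin{lemma}
\label{lm:fix}
Let $E$ satisfy the conditions of Lemma~\ref{lm:crit}. Let $g\in G$ be an element of finite order with finitely many fixed points on $X$. For $z\in\CC$, let $Z$ be the set of fixed points $x$ such that $g$ acts on $L_x$ by $z$. Then $|Z|\leq\chi/m$.
\end{lemma}

\begin{proof}
Let $H$ be the group generated by $g$, and let $l$ be its order. We keep the notation of Corollary~\ref{cor:count}.

We first make each $E_a$ equivariant under $H$. By condition (a) we have $\Ext^1(E_a,E_a)=0$. By cohomology and base change, the identity of $E_a$ extends to isomorphisms $\gamma^*E_a\simeq E_a$ for all $\gamma$ near $1\in G$. The elements $\gamma$ with this property form a subgroup, which is open and hence equal to $G$. So $g$ lifts to a fiberwise linear automorphism $\varphi$ of the total space of $E_a$. The element $\varphi^l$ is invertible in the finite-dimensional algebra $\End(E_a)$, so it has an $l$-th root $u$ which is a polynomial in $\varphi^l$. This root commutes with $\varphi$, and $\varphi u^{-1}$ defines an action of $H$ on $E_a$.

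Now $H$ acts compatibly on $E$, $M$, and $\Lambda$. Let $F$ be an $H$-equivariant coherent sheaf. Resolve the module $\bigoplus_{j\geq 0}\Hom(E,F(j))$ equivariantly by modules $W\otimes\Lambda$, where $W$ is a finite-dimensional graded representation of $H$. Since $\Lambda$ has finite global dimension, some syzygy module is projective. Applying $\Phi$ and using~\eqref{eq:phi}, we get a finite equivariant resolution of $F$ whose terms, as ordinary bundles, are sums of bundles $E_a(j)$.

Each such term is an equivariant direct summand of the bundle induced from its underlying bundle. That induced bundle is a direct sum of bundles $E_a(j)\otimes\CC[H]$. By the Krull--Schmidt theorem, each term is equivariantly a direct sum of bundles $E_a(j)\otimes\psi$, where $\psi$ is a character of $H$.

For an equivariant sheaf $F$, define a vector $\tau(F)\in\CC^Z$ by
\[
\tau(F)_x=\sum_i(-1)^i\tr\bigl(g\mid\Tor_i^{\cO_{X,x}}(F_x,\CC)\bigr).
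\]
It is additive in short exact sequences. For the skyscraper sheaf at $x\in Z$, all coordinates vanish except the one at $x$. That coordinate equals $\det(1-g\mid T_x^*X)$, and it is nonzero because $x$ is an isolated fixed point of an automorphism of finite order. Hence the vectors $\tau(F)$ span $\CC^Z$. On the other hand, by the definition of $Z$,
\[
\tau(E_a(j)\otimes\psi)=z^j\psi(g)\,\tau(E_a).
\]
So $\CC^Z$ is spanned by $\tau(E_1),\ldots,\tau(E_c)$, and $|Z|\leq c=\chi/m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:min}]
Let $\rho^\vee$ be the half-sum of the positive coroots, and put $g=\exp(2\pi i\rho^\vee/h)$. This element has finite order. It is regular, because the heights of the positive roots lie between $1$ and $h-1$. Its fixed points on $X$ are therefore those of the maximal torus, and they correspond to the weights $\mu$ in the Weyl group orbit of $\varpi$.

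Since $\varpi$ is minuscule, the Schubert cell of $\mu$ has dimension $\ell(\mu)=\langle\varpi-\mu,\rho^\vee\rangle$. At the point corresponding to $\mu$, the element $g$ acts on the fiber of $L=\cO(h/m)$ by
\[
\eta^{-\langle\mu,\rho^\vee\rangle}=z_0\,\eta^{\ell(\mu)},
\]
where $\eta^t$ stands for $\exp(2\pi it/m)$ and $z_0$ does not depend on $\mu$. By Lemma~\ref{lm:fix}, each residue class modulo $m$ contains $\ell(\mu)$ for at most $\chi/m$ weights $\mu$. There are $\chi$ weights in all, so each class is attained exactly $\chi/m$ times. Thus $P_X(q)=\sum_\mu q^{\ell(\mu)}$ vanishes at all $m$-th roots of unity other than $1$.
\end{proof}

Together with Lemma~\ref{lm:poin}, this gives the remaining part of the Theorem.

\begin{corollary}
If $e\mid n$ and $\gcd(k,n/e)>1$, then $R(\Gr(k,n),\cO(e))$ has no nonnegatively graded NCCR.
\end{corollary}

\begin{example}
The divisibility $m\mid\chi$ of Corollary~\ref{cor:count} is not sufficient. For the Pl\"ucker cone over $\Gr(4,10)$ one has $\chi/m=21$, but $22$ Schubert cells have dimension divisible by $10$. For $(\Gr(3,9),\cO(3))$ one has $\chi/m=28$, but $30$ cells have dimension divisible by $3$.
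\end{example}

\begin{remark}
Two questions are left open. First, we do not exclude NCCRs which admit no nonnegative grading. Second, part~(2) of the Theorem does not cover flag varieties with $r\geq 2$ for which $\gcd(k_1,m)$ is odd and greater than $1$. An NCCR in either situation would answer De Deyn's question negatively.
\end{remark}

\end{document}
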